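\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mG}{\mathcal G}

\title{Boundary Control for Transport Equations\\ without Layer Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Bal and Jollivet on the exact
boundary control of stationary transport solutions on a convex subdomain. Earlier
proofs cut the surrounding region into thin layers and solve a boundary value
problem in each of them. Here the solution is given by one Neumann series on the
whole region. The series converges for scattering of any size, in a norm weighted
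by the exponential of the convex function that defines the domains. The theorem is
obtained in its full generality and with explicit constants. An example shows that
the set of grazing directions on which data may be freely prescribed has the optimal
order of magnitude.
\end{abstract}

\noindent{\bf Keywords:} Linear Boltzmann equation; exact control; convexity;
exponential weights; unique continuation.

\section{Introduction}
\label{sec:intro}

The subject of this paper is the stationary transport equation
\begin{equation}
v\cdot\nabla_x u(x,v)=Bu(x,v):=\int_V k(x,v',v)u(x,v')\,dv'-\sigma(x,v)u(x,v),
\label{boltz}
\end{equation}
with absorption $\sigma$ and scattering kernel $k$. The position $x$ varies in a
bounded open subset of $\R^d$, $d\ge1$. The velocity set $V\subset\R^d$ is a bounded
open set or a compact hypersurface. It carries its natural measure $dv$ and lies at
a positive distance from the origin.

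Consider two convex domains with $\bar Z_0\subset Z_1$. The control problem asks
whether a given solution on $Z_0$ can be produced by incoming conditions on
$\pa Z_1$. For elliptic equations, this can in general be done only approximately.
Bal and Jollivet proved that it can be done exactly for \eqref{boltz} when $Z_0$ and
$Z_1$ are sublevel sets of a function $\rho$ with positive Hessian. Their result
\cite[Theorem 4.3]{BJ} provides a solution in the shell $X=Z_1\setminus\bar Z_0$
with arbitrary values on $\pa Z_0$ in all directions, and with arbitrary values on
$\pa Z_1$ in the incoming directions that are close to tangential. The first freedom
gives the control, and the second shows that unique continuation fails. This is the
theorem we reprove. The separate question of controlling outgoing data, also studied
in \cite{BJ}, is not considered here.

The proof in \cite{BJ} is by layer peeling, as is the earlier proof of Bal, Chung
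and Schotland \cite[Lemma 4.1]{BCS} for concentric balls. It develops a forward
theory for mixed incoming and outgoing conditions, divides $X$ into $N$ layers, and
shows that travel times in a layer are $O(N^{-1/2})$. The equation is then solved in
each layer by induction, with traces passed from one layer to the next, and the
pieces are glued by an extension lemma.

We replace these steps by one estimate. On each chord of $X$, we integrate
\eqref{boltz} \emph{from the point where $\rho$ is smallest}. For a chord that
touches $\pa Z_0$, this is the point where the data are given. For other chords it
is an interior point, whereas \cite{BCS,BJ} start from the boundary of a layer.
Since $\rho$ increases along every path of integration, conjugation by
$e^{-\rho/(2\ep)}$ bounds the integration operator by a Gaussian convolution of norm
$O(\sqrt\ep)$. The conjugation does not affect $B$, which acts on $v$ alone, so we
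obtain a contraction on all of $X$. On nearly tangential chords the weight varies by
a bounded factor, and we may start from the incoming end instead.

Producing a contraction by an exponential weight is Bielecki's device for ordinary
differential equations \cite{Bi}. Carleman weights are also used to absorb
scattering in time-dependent transport \cite{KY,MY}. The closest precedent for our
estimate is Vasy's treatment of the X-ray transform \cite{Va}, where a semiclassical
weight removes the layer stripping of \cite{UV}. In particular, the observation that
convexity turns such a weight into a Gaussian along rays appears in
\cite[Section 3]{Va}. From \cite{BCS} we keep the integration away from the inner
boundary and the treatment of all of $B$ as a perturbation. No result of these
papers is used in the proofs.

\medskip
Section \ref{sec:chords} fixes the notation and recalls how functions are described
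along chords. Section \ref{sec:convex} states and proves the theorem, deduces the
control result, and ends with an example on the size of the grazing set.

\section{Transport theory along chords}
\label{sec:chords}

The geometry is that of \cite{BJ}. Let $\rho\in C^2(\R^d)$ satisfy
$$
{\rm Hess}\,\rho>0\ \text{ on }\R^d\setminus\{0\},\qquad
\nabla\rho(0)=0,\qquad \rho(0)=-1,\qquad \lim_{|x|\to\infty}|\rho(x)|=\infty .
$$
For $s>-1$, the set $Z_s=\{\rho<s\}$ is bounded and convex, with $C^2$ boundary
$\{\rho=s\}$. We put $X=Z_1\setminus\bar Z_0=\{0<\rho<1\}$ and
\begin{equation}
c=\inf_{(x,v)\in\bar X\times V}{\rm Hess}\,\rho(x)(v,v),\qquad
T=\frac{{\rm diam}\,Z_1}{\inf_{v\in V}|v|}.
\label{eq:c}
\end{equation}
We have $c>0$ because $\bar X$ and $\bar V$ are compact and do not contain $0$.

Let $\Omega$ be one of $X$, $Z_0$, $Z_1$, with outer normal $\nu$ and surface
measure $d\mu$. Set
$$
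\Gamma_\pm(\Omega)=\{(x,v)\in\pa\Omega\times V\ |\ \pm v\cdot\nu(x)>0\},\qquad
d\xi=|v\cdot\nu(x)|\,d\mu(x)\,dv .
$$
Let $\tau_\pm(x,v)=\inf\{t>0\ |\ x\pm tv\notin\Omega\}$. The total travel time
$\tau=\tau_++\tau_-$ is at most $T$. For $1\le p<\infty$, the space
$W^p(\Omega\times V)\subset L^p(\Omega\times V)$ is defined by the norm
$$
\|u\|_{W^p}=\|\tau^{-\frac1p}u\|_{L^p}+\|\tau^{1-\frac1p}\,v\cdot\nabla_xu\|_{L^p}.
$$

Each $z=(x,v)\in\Gamma_-(\Omega)$ determines a \emph{chord} $x+tv$,
$0\le t\le\tau(z)$, along which $\tau$ is constant. We write
$$
f_z(t)=f(x+tv,v),\qquad z^+=(x+\tau(z)v,v),
$$
and use the first notation also for functions of $x$ alone. For nonnegative or
integrable $f$ and $\phi$, we have the classical formulas
\begin{equation}
\int_{\Omega\times V}f\,dx\,dv=\int_{\Gamma_-}\int_0^{\tau(z)}f_z(t)\,dt\,d\xi(z),
\qquad
\int_{\Gamma_+}\phi\,d\xi=\int_{\Gamma_-}\phi(z^+)\,d\xi(z).
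\label{eq:fubini}
\end{equation}
They are Fubini's theorem in the coordinates $x=y+tv$, $y\in v^\perp$. Indeed, for
fixed $v$ we have $dx=|v|\,dy\,dt$, and $|v\cdot\nu|\,d\mu=|v|\,dy$ at either end of
a chord. Lines tangent to $\pa Z_0$ or $\pa Z_1$ are negligible, since they
correspond to points $y$ on the boundary of a convex subset of $v^\perp$.

In these coordinates $v\cdot\nabla_x=\pa_t$. Hence, for
$u,f\in L^p(\Omega\times V)$, the equation $v\cdot\nabla_xu=f$ holds in the sense of
distributions if and only if, for a.e.\ $z$, the function $u_z$ has an absolutely
continuous representative with $u_z'=f_z$. The traces of $u$ are then the endpoint
values $u(z)=u_z(0)$ and $u(z^+)=u_z(\tau(z))$.

Finally, let $p'$ be the exponent conjugate to $p$. Our only assumption on the
coefficients is
\begin{equation}
M:=\|\sigma\|_{L^\infty(X\times V)}
+\operatorname*{ess\,sup}_{x\in X}
\Big(\int_V\|k(x,\cdot,v)\|_{L^{p'}(V)}^p\,dv\Big)^{\frac1p}<\infty .
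\label{eq:M}
\end{equation}
For $p>1$, this is the hypothesis of \cite[Theorem 4.3]{BJ}. For $p=1$, it follows
from the boundedness of $\sigma$ and $k$ assumed there. By H\"older's inequality,
\begin{equation}
\|Bu(x,\cdot)\|_{L^p(V)}\le M\|u(x,\cdot)\|_{L^p(V)}\quad\text{for a.e. }x\in X.
\label{eq:B}
\end{equation}

\section{Exact control on convex subdomains}
\label{sec:convex}

Unless another domain is named, $\Gamma_\pm$, $\tau$ and the chords are those of
$X$.

\subsection{Control by a weighted contraction argument}

For $0<\ep<1$, define the set of grazing directions
$$
\mG_\ep=\{(x,v)\in\Gamma_-(Z_1)\ |\ (x+\R v)\cap Z_{1-\ep}=\emptyset\}
\subset\Gamma_- ,
$$
which is denoted by $\mG_-(1,1-\ep)$ in \cite{BJ}.

\begin{theorem}
\label{thm:main}
Let $1\le p<\infty$, assume \eqref{eq:M}, and let $\ep\in(0,1)$ satisfy
\begin{equation}
M^2\ep\le\frac{c}{900}.
\label{eq:eps}
\end{equation}
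For all $\beta\in L^p(\pa Z_0\times V,d\xi)$ and $\gamma\in L^p(\mG_\ep,d\xi)$,
equation \eqref{boltz} has a solution $u\in W^p(X\times V)$ such that
$$
u_{|\pa Z_0\times V}=\beta,\qquad u_{|\mG_\ep}=\gamma .
$$
This solution depends linearly on $(\beta,\gamma)$ and satisfies
\begin{equation}
\|u\|_{W^p}\le\big(1+4MTe^{\frac1{2\ep}}\big)
\big(\|\beta\|_{L^p}^p+\|\gamma\|_{L^p}^p\big)^{\frac1p}.
\label{eq:cost}
\end{equation}
\end{theorem}

Condition \eqref{eq:eps} holds for all small $\ep$, however large the coefficients
are. The statement therefore contains \cite[Theorem 4.3]{BJ}, which asserts the
existence of $u$ for some $\ep>0$ independent of $(\beta,\gamma)$.

The proof rests on one lemma. For $z\in\Gamma_-$, we have $\rho_z''\ge c$ on
$[0,\tau(z)]$, so $\rho_z$ has a unique minimum point in that interval. Define
$$
a(z)=\begin{cases}
0, & z\in\mG_\ep,\\
\text{the minimum point of $\rho_z$}, & z\in\Gamma_-\setminus\mG_\ep.
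\end{cases}
$$
The function $a$ is measurable, since in the second case $a(z)$ is the length of the
set $\{t\in(0,\tau(z))\ |\ \rho_z'(t)<0\}$. We introduce the integration operator
$S$ and the weight $w$ by
$$
(Sf)_z(t)=\int_{a(z)}^tf_z(s)\,ds,\qquad w(x)=e^{-\frac{\rho(x)}{2\ep}} .
$$

\begin{lemma}
\label{lem:S}
For $0<\ep<1$ and $f\in L^p(X\times V)$, we have
$$
\|wSf\|_{L^p}\le15\sqrt{\ep/c}\;\|wf\|_{L^p}.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:S}]
Fix $z\in\Gamma_-$ and $t\in[0,\tau(z)]$. Let $s$ lie between $a(z)$ and $t$, and
put $m=(s+t)/2$. Then
$$
\rho_z(m)-\rho_z(s)\ge-\ep .
$$
For $z\notin\mG_\ep$, this holds because $\rho_z$ increases away from its minimum
point. For $z\in\mG_\ep$, it holds because $1-\ep\le\rho_z\le1$. Using
$\rho_z''\ge c$ for the first bracket below, we obtain
$$
\rho_z(t)-\rho_z(s)
=\big[\rho_z(t)+\rho_z(s)-2\rho_z(m)\big]+2\big[\rho_z(m)-\rho_z(s)\big]
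\ge\frac c4(t-s)^2-2\ep .
$$
In other words, $w_z(t)\le G(t-s)\,w_z(s)$ with $G(r)=e^{1-cr^2/(8\ep)}$. Therefore
$$
|(wSf)_z(t)|\le\int_0^{\tau(z)}G(t-s)\,|(wf)_z(s)|\,ds .
$$
Young's inequality for convolutions gives
$$
\|(wSf)_z\|_{L^p(0,\tau(z))}\le\|G\|_{L^1(\R)}\,\|(wf)_z\|_{L^p(0,\tau(z))},
$$
where $\|G\|_{L^1(\R)}=e\sqrt{8\pi\ep/c}\le15\sqrt{\ep/c}$. It remains to take
$p$-th powers and integrate in $z$ by \eqref{eq:fubini}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\bar Z_0$ is convex, a chord of $X$ has at most one end on $\pa Z_0$, and the
chords issued from $\mG_\ep$ have none. Such an end has parameter $t=a(z)$, because
$\rho$ vanishes there and is positive on the rest of the chord. All the boundary
conditions are thus met if $u_z(a(z))=g(z)$ for a.e.\ $z\in\Gamma_-$, where
$$
g(z)=\begin{cases}
\beta(z), & z\in\pa Z_0\times V,\\
\beta(z^+), & z^+\in\pa Z_0\times V,\\
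\gamma(z), & z\in\mG_\ep,\\
0, & \text{otherwise}.
\end{cases}
$$
Extend $g$ as a constant along each chord by setting $(Jg)_z(t)=g(z)$. By
\eqref{eq:fubini},
$$
\|\tau^{-\frac1p}Jg\|_{L^p}^p=\|g\|_{L^p(\Gamma_-,d\xi)}^p
=\|\beta\|_{L^p}^p+\|\gamma\|_{L^p}^p ,
$$
and in particular $\|Jg\|_{L^p}\le T^{\frac1p}\|g\|_{L^p}$.

The weight does not depend on $v$, so \eqref{eq:B} gives
$\|wBf\|_{L^p}\le M\|wf\|_{L^p}$. Lemma \ref{lem:S} and \eqref{eq:eps} then give
$$
\|wSBf\|_{L^p}\le\tfrac12\|wf\|_{L^p}.
$$
As $e^{-\frac1{2\ep}}\le w\le1$ on $X$, the series
$$
u=\sum_{n\ge0}(SB)^nJg
$$
converges in $L^p(X\times V)$, and
$\|u\|_{L^p}\le2e^{\frac1{2\ep}}T^{\frac1p}\|g\|_{L^p}$. Its sum satisfies
$u=Jg+SBu$, that is,
$$
u_z(t)=g(z)+\int_{a(z)}^t(Bu)_z(s)\,ds\quad\text{for a.e. }z\in\Gamma_- .
$$
Hence $v\cdot\nabla_xu=Bu$ and $u_z(a(z))=g(z)$, as required.

It remains to bound the $W^p$ norm. H\"older's inequality gives
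$|(Sf)_z(t)|^p\le T^{p-1}\int_0^{\tau(z)}|f_z|^p\,ds$. Averaging in $t$ and
integrating in $z$, we find
$\|\tau^{-\frac1p}Sf\|_{L^p}\le T^{1-\frac1p}\|f\|_{L^p}$. Consequently,
$$
\|u\|_{W^p}\le\|g\|_{L^p}+2T^{1-\frac1p}\|Bu\|_{L^p}
\le\big(1+4MTe^{\frac1{2\ep}}\big)\|g\|_{L^p},
$$
which is \eqref{eq:cost}.
\end{proof}

\subsection{Extension of solutions and unique continuation}

We now recover the two consequences drawn from the theorem in \cite{BJ}. In this
subsection, the coefficients are defined on $Z_1$ and satisfy \eqref{eq:M} with
$Z_1$ in place of $X$.

\begin{corollary}
\label{cor:control}
Let $\ep\in(0,1)$ satisfy \eqref{eq:eps} and let $\gamma\in L^p(\mG_\ep,d\xi)$.
Every solution $u_0\in W^p(Z_0\times V)$ of \eqref{boltz} extends to a solution
$u\in W^p(Z_1\times V)$ with $u_{|\Gamma_-(Z_1)}\in L^p(\Gamma_-(Z_1),d\xi)$ and
$u_{|\mG_\ep}=\gamma$.
\end{corollary}

\begin{proof}
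An absolutely continuous function $h$ on $[0,\tau]$ satisfies
$$
\sup|h|\le\frac1\tau\int_0^\tau|h|\,dt+\int_0^\tau|h'|\,dt
\le\tau^{-\frac1p}\|h\|_{L^p}+\tau^{1-\frac1p}\|h'\|_{L^p}.
$$
By \eqref{eq:fubini}, the traces of a solution in $W^p$ therefore belong to
$L^p(d\xi)$. Apply Theorem \ref{thm:main} with $\beta$ equal to the trace of $u_0$,
and extend the resulting solution $u$ by $u_0$ in $Z_0$. On almost every chord of
$Z_1$, the pieces of $u$ are absolutely continuous and agree where the chord crosses
$\pa Z_0$. Hence $v\cdot\nabla_xu=Bu\in L^p(Z_1\times V)$. Travel times in $Z_1$ are
at least as large as those in $Z_0$ and in $X$, so that
$\tau^{-\frac1p}u\in L^p(Z_1\times V)$ as well. Thus $u\in W^p(Z_1\times V)$.
\end{proof}

The incoming trace of $u$ on $\pa Z_1$ is an exact control for $u_0$. When $d\ge2$,
the set $\mG_\ep$ has positive measure, since the projection of $\bar Z_{1-\ep}$ on
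each $v^\perp$ is a compact subset of the open projection of $Z_1$. The choice
$u_0=0$, $\gamma=1$ then gives a nonzero solution on $Z_1$ that vanishes on $Z_0$.
Controls are therefore not unique, and unique continuation fails.

\subsection{Example of obstruction for a larger grazing set}

Both Theorem \ref{thm:main} and the layer construction of \cite{BJ} give $\ep$ of
order $M^{-2}$. This order cannot be improved under assumption \eqref{eq:M}: the
theorem becomes false if $c/900$ is replaced by $2c$ in \eqref{eq:eps}. In this
subsection, $d=3$, $V=\mathbb S^2$ and $\rho(x)=|x|^2-1$, so that $c=2$.

\begin{proposition}
\label{prop:sharp}
Let $1\le p<\infty$, $0<\ep<1$ and $\sigma=0$. There is a kernel $k\ge0$ with
$M^2\ep\le4$ for which no solution $u\in W^p(X\times V)$ of \eqref{boltz} satisfies
$u_{|\mG_\ep}=1$.
\end{proposition}

\begin{proof}
For $(x,v)\in X\times V$, let $\chi(x,v)=1$ if $x+\R v$ misses $Z_{1-\ep}$, and
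$\chi(x,v)=0$ otherwise. Fix $x$ with $2-\ep<|x|^2<2$, and set
$b=(|x|^2-2+\ep)^{1/2}\in(0,\sqrt\ep)$ and $q=x\cdot v$. Then $\chi(x,v)=1$ exactly
when $|q|\le b$. For such $v$,
$$
\tau_+(x,v)=-q+\sqrt{\ep-b^2+q^2}\ \ge\ -q+\sqrt\ep\,\frac{|q|}b ,
$$
because $(\ep-b^2)(1-q^2/b^2)\ge0$. On the band $\{|q|\le b\}$ of $\mathbb S^2$, the
variable $q$ is uniformly distributed in $[-b,b]$. It follows that
$$
A(x):=\int_V\chi\tau_+\,dv\ \ge\ \frac{\sqrt\ep}2\int_V\chi\,dv\ >0 .
$$
Define $k(x,v',v)=\chi(x,v')\chi(x,v)/A(x)$ for these $x$, and $k=0$ for all other
$x$. The mixed norm of $k(x,\cdot,\cdot)$ in \eqref{eq:M} equals
$A(x)^{-1}\int_V\chi\,dv$, so $M\le2/\sqrt\ep$.

Let $u\in W^p(X\times V)$ solve \eqref{boltz}. An integration by parts on almost
every chord gives
$$
\tau(z)\,u(z)=\int_0^{\tau(z)}\big(u_z(t)-(\tau(z)-t)\,u_z'(t)\big)\,dt .
$$
We integrate over $\mG_\ep$ and use \eqref{eq:fubini} to find
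$$
\int_{\mG_\ep}\tau u\,d\xi=\int_{X\times V}\chi\,(u-\tau_+Bu)\,dx\,dv .
$$
The right-hand side vanishes, since $\int_V\chi\tau_+Bu\,dv=\int_V\chi u\,dv$ for
a.e.\ $x$ by the definition of $k$. As $\int_{\mG_\ep}\tau\,d\xi>0$, the trace of
$u$ on $\mG_\ep$ cannot be equal to $1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCS}
{\sc G.~Bal, F.~J. Chung, and J.~C. Schotland}, {\em Ultrasound modulated
bioluminescence tomography and controllability of the radiative transport
equation}, SIAM J. Math. Anal., 48 (2016), pp.~1332--1347. Numbering as in
arXiv:1506.06348.

\bibitem{BJ}
{\sc G.~Bal and A.~Jollivet}, {\em Boundary control for transport equations},
Math. Control Relat. Fields, 13 (2023), pp.~721--770. Numbering as in
arXiv:2104.07945.

\bibitem{Bi}
{\sc A.~Bielecki}, {\em Une remarque sur la m\'ethode de
Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles
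ordinaires}, Bull. Acad. Polon. Sci. Cl. III, 4 (1956), pp.~261--264.

\bibitem{KY}
{\sc M.~V. Klibanov and M.~Yamamoto}, {\em Exact controllability for the time
dependent transport equation}, SIAM J. Control Optim., 46 (2007).

\bibitem{MY}
{\sc M.~Machida and M.~Yamamoto}, {\em Global Lipschitz stability in determining
coefficients of the radiative transport equation}, Inverse Problems, 30 (2014),
035010.

\bibitem{UV}
{\sc G.~Uhlmann and A.~Vasy}, {\em The inverse problem for the local geodesic ray
transform}, Invent. Math., 205 (2016), pp.~83--120.

\bibitem{Va}
{\sc A.~Vasy}, {\em A semiclassical approach to geometric X-ray transforms in the
presence of convexity}, arXiv:2012.14307, 2020.

\end{thebibliography}

\end{document}
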